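\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notion}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AHD}{A$\mathcal{HD}$}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[ASH algebras of real rank zero]{Short proofs for non-K-pure ASH algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the following results of An, Eilers, Gong and Liu.

(i) A real rank zero limit of 1-dimensional noncommutative CW complexes need not be an \AHD{} algebra, even if its $\K_1$-group is $\Z$ or $\Z_4$.

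(ii) Neither total K-theory nor the total Cuntz semigroup classifies such limits, even the $\mathcal Z$-stable ones.

(iii) Unital full extensions of real rank zero \AHD{} algebras with trivial boundary maps are classified by the total K-theory sequence of the extension.

One formula gives both algebras in (i), and a parity count then gives continuum many algebras in (ii).
\end{abstract}

\maketitle

\section{Introduction}

Elliott's classification of AT algebras of real rank zero \cite{Ell} uses only the ordered $\K_*$-group. Examples of Gong \cite{G} and of Dadarlat and Loring \cite{DL} showed that larger classes of non-simple algebras require coefficients. The resulting invariant is the total K-theory
$$
\uK(A)=\bigoplus_{n\ge 0}\K_*(A;\Z_n),
$$
an ordered module over the system $\Lambda$ of Bockstein operations. Following work of Eilers \cite{Ei} and of Dadarlat and Loring on AD algebras, Dadarlat and Gong \cite{DG} proved that it classifies the \AHD{} algebras of real rank zero.

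It was then natural to ask whether every real rank zero limit of 1-dimensional noncommutative CW (1-NCCW) complexes is \AHD{}, or is at least determined by $\uK$. An, Eilers, Gong and Liu \cite{AEGL} answered both questions negatively. We reprove the three theorems of their introduction, beginning with the basic counterexample.

\begin{theorem}[Theorem \ref{thmA}]\label{introA}
There is a unital inductive limit $E$ of 1-NCCW complexes which has real rank zero and stable rank one and is not an \AHD{} algebra. One can take $\K_1(E)=\Z$ or $\K_1(E)=\Z_4$.
\end{theorem}

In \cite{AEGL} the two cases are separate constructions, the connecting maps involve auxiliary unitaries, and real rank zero is stated without proof. Here both cases come from formula \eqref{phi}, which has no such unitaries. Real rank zero is reduced to the invertibility of $\left(\begin{smallmatrix}h&\varepsilon\\ \varepsilon&0\end{smallmatrix}\right)$.

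\begin{theorem}[Theorem \ref{thmB}]\label{introB}
There are continuum many pairwise non-isomorphic unital $\mathcal Z$-stable inductive limits of 1-NCCW complexes, of real rank zero and stable rank one, with the same ordered scaled total K-theory and the same total Cuntz semigroup.
\end{theorem}

The pair of algebras in \cite{AEGL} is distinguished by appeal to the non-isomorphism theorem \cite[Theorem 3.3]{DL}. The $\mathcal Z$-stable pair needs a further construction, for which the proof of that theorem must be run again. We use no non-isomorphism or classification theorem. Our connecting map acts on two endpoint evaluations in mod $2$ K-theory by $(\alpha,\beta)\mapsto(0,\alpha+\beta)$, and this alone separates the algebras.

\begin{theorem}[Theorem \ref{thmC}]\label{introC}
For $i=1,2$, let $0\to B_i\to E_i\to A_i\to 0$ be a unital full extension with trivial boundary maps, where $A_i,B_i$ are \AHD{} algebras of real rank zero and stable rank one, and $B_i$ is stable. If the two sequences
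$$
\uK(B_i)\to(\uK(E_i),[1])\to(\uK(A_i),[1])
$$
are isomorphic as sequences of ordered scaled $\Lambda$-modules, then $E_1\cong E_2$.
\end{theorem}

The saving here is smaller. We still need the Dadarlat--Gong theorem and an absorption theorem. However, cancellation of projections lets us use the ordinary UCT in place of the unital Ext-groups and their UCT \cite{W,GR}. The correction term in our proof is the one familiar from that theory.

Several ideas are borrowed. Our block is a variant of those in \cite{AEGL}, and so is the observation that two of its representations are stably homotopic. The connecting maps are of Goodearl's type \cite{Go}, and the $2\times2$ matrix above is a standard device. Liu and Zhang \cite{LZ} also obtain real rank zero from a corner and an extension, for two-dimensional blocks. The purity obstruction is that of Dadarlat and Eilers \cite[Proposition 4.4]{DE}. Attaching matrix summands along endpoint evaluations and detecting them mod $2$ goes back to \cite{DL}; Eilers and Toms \cite{ET} found uncountably many AD algebras of that kind.

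\section{Preliminaries}

\begin{definition}
Given homomorphisms $\varphi_0,\varphi_1:F_1\to F_2$ of finite dimensional $C^*$-algebras, the associated \emph{1-NCCW complex} is
$$
A=\{(f,x)\in C([0,1],F_2)\oplus F_1: f(0)=\varphi_0(x),\ f(1)=\varphi_1(x)\}.
$$
It is an extension of $F_1$ by $C_0((0,1),F_2)$, with boundary map $\varphi_{1*}-\varphi_{0*}$ up to sign. Hence
\begin{equation}\label{coker}
\K_1(A)=\operatorname{coker}\bigl(\varphi_{1*}-\varphi_{0*}:\K_0(F_1)\to\K_0(F_2)\bigr).
\end{equation}
\end{definition}

\begin{definition}
An \emph{\AHD{} algebra} is a sequential limit of finite direct sums of matrix algebras over dimension drop intervals $\widetilde{\mathbb I}_k$ and algebras $PM_n(C(X))P$. Here $X$ is a point, an interval, a circle or one of the connected two-dimensional complexes $T_{II,k}$. In each of these blocks a projection has constant rank, so every nonzero projection is full.

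An algebra $E$ is \emph{K-pure} if, for every ideal $J$, the sequence $0\to\K_*(J)\to\K_*(E)\to\K_*(E/J)\to0$ is pure exact.
\end{definition}

Real rank zero is preserved by inductive limits and by Morita equivalence \cite{BP}. For extensions we use the following.

\begin{proposition}[{\cite[Proposition 4]{LR}}]\label{LR}
Let $J$ be an ideal of $E$. If $J$ and $E/J$ have real rank zero and the boundary map $\K_0(E/J)\to\K_1(J)$ vanishes, then $E$ has real rank zero. If they have stable rank one and the boundary map $\K_1(E/J)\to\K_0(J)$ vanishes, then $E$ has stable rank one.
\end{proposition}

In particular, 1-NCCW complexes and their limits have stable rank one.

\begin{notion}\label{inv}
Let $E$ be separable and unital, of real rank zero and stable rank one. Its ideals correspond to the order ideals of the Murray--von Neumann semigroup $V(E)$. Let $\operatorname{Inv}(E)$ consist of $(V(E),[1])$, the $\Lambda$-modules $\uK(J)$ for all ideals $J$, and the natural maps $V(J)\to\K_0(J)$ and $\uK(J)\to\uK(J')$ for $J\subset J'$.

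These data determine both invariants in Theorem \ref{introB}. Indeed, an element of $\uK(E)$ is positive in the Dadarlat--Gong order if its $\K_0$-component is the class of a projection and the element comes from the ideal generated by that projection. The total Cuntz semigroup \cite{AL1,AL2} attaches to each $x\in\operatorname{Cu}(E)$ the components of $\uK(J_x)$ other than $\K_0(J_x)$, where $J_x$ is the ideal generated by $x$. Its addition and order are defined by those of $\operatorname{Cu}(E)$ and the maps $\uK(J)\to\uK(J')$. Finally, $\operatorname{Cu}(E)$ is the monoid of countably generated intervals in $V(E)$ \cite{ABP}.
\end{notion}

The next theorem collects results used only in Section \ref{secC}.

\begin{theorem}\label{known}
Let $A$ and $B$ be \AHD{} algebras, with $A$ unital and $B$ stable.
\begin{enumerate}
\item Every isomorphism of ordered scaled total K-theory between \AHD{} algebras of real rank zero is induced by an isomorphism of the algebras.
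\item Two extensions of $A$ by $B$ with trivial boundary maps and congruent K-theory sequences become strongly unitarily equivalent after adding trivial extensions, not necessarily unital.
\item Every homomorphism $\K_0(A)\to\K_0(B)$ is induced by a Cuntz pair, that is, by homomorphisms $\sigma_\pm:A\to M(B)$ which agree modulo $B$.
\item A unital full extension of $A$ by $B$ absorbs every unital trivial extension, up to strong unitary equivalence.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 9.1]{DG}. Parts (2) and (3) are the UCT \cite{RS} in the extension and Cuntz pictures of KK-theory \cite[\S\S15.6, 17.6, 23.1]{Bl}. Part (4) holds whenever $A$ is nuclear and $B$ has finite nuclear dimension, by \cite{EK,KN,Ro}; see \cite[\S2]{GR}.

\section{Constructing the ASH algebras}

Fix a dense sequence $(t_n)_{n\ge0}$ in $(0,1)$.

\begin{lemma}\label{good}
Let $R$ be a $C^*$-subalgebra of $C([0,1],M_2)$ containing the unit. Consider unital homomorphisms
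$$
\psi_n:M_{r_n}\otimes R\to M_{r_{n+1}}\otimes R,\qquad \psi_n(h)=h\oplus(\sigma_n(h)\otimes1),
$$
where $\sigma_n$ is a finite dimensional representation having $h\mapsto h(t_n)$ as a direct summand. Then the inductive limit is simple and has real rank zero.
\end{lemma}

\begin{proof}
By induction, the image of $h\in M_{r_n}\otimes R$ at stage $m$ is $h\oplus(y\otimes1)$, where the scalar matrix $y$ contains $h(t_n),\dots,h(t_{m-1})$ as direct summands. If $h\ne0$, then $y\neq0$ for large $m$, and the image is full. This gives simplicity.

Let $h$ be self-adjoint and not invertible, and let $\varepsilon>0$. Some $h(t)$ is singular, so $h(t_j)$ has an eigenvalue in $(-\varepsilon,\varepsilon)$ for infinitely many $j$. For large $m$, the matrix $y$ therefore has at least $r_n$ such eigenvalues. After conjugation by a scalar unitary, the image of $h$ is within $\varepsilon$ of $h\oplus0_{r_n}\oplus(y'\otimes1)$, with $y'$ self-adjoint and invertible. Now $h\oplus0_{r_n}$ is at distance $\varepsilon$ from
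$$
\begin{pmatrix}h&\varepsilon\\ \varepsilon&0\end{pmatrix}
=\begin{pmatrix}0&\varepsilon^{-1}\\ \varepsilon^{-1}&-\varepsilon^{-2}h\end{pmatrix}^{-1}.
$$
So the invertible self-adjoint elements are dense among the self-adjoint elements of the limit.
\end{proof}

\begin{example}\label{block}
Consider two subalgebras of $C([0,1],M_2)$:
$$
D=\{f: f(0),f(1)\in\mathbb C1_2\},\qquad T=\{h:h(0)=h(1)\}.
$$
Write $f(0)=a(f)1_2$ and $f(1)=b(f)1_2$ for $f\in D$. Let $R$ be either $T$ or $D$. Let $C$ be the algebra of pairs $(f,g)\in D\oplus C([0,1],M_3)$ such that
$$
g(0)=a(f)\oplus h(0),\qquad g(1)=b(f)\oplus h(1)\qquad\text{for some }h\in R.
$$
This is a unital 1-NCCW complex with $F_2=M_2\oplus M_3$. Put
$$
I=\{(f,g)\in C:f=0\},\qquad p=(0,\,0\oplus1_2)\in I.
$$
Then $C/I=D$ and $pCp=R$. The projection $p$ is full in $I$, since no irreducible representation of $I$ kills it.

By \eqref{coker}, $\K_1(C)$ has generators $u,v$, one for each interval. The relations are $2u+v=0$ and, when $R=D$, also $2v=0$. Likewise $\K_1(I)$ is generated by $v$, with no relation when $R=T$ and with $2v=0$ when $R=D$. Thus $\K_1(I)\to\K_1(C)$ is the inclusion
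\begin{equation}\label{K1}
2\Z\subset\Z\quad(R=T),\qquad\qquad 2\Z_4\subset\Z_4\quad(R=D).
\end{equation}

Let $C_n=M_{4^n}\otimes C$, and define $I_n$ and $D_n$ similarly. We keep the names $a,b$ for the amplified maps from $C_n$ or $D_n$ to $M_{4^n}$. For $x=(f,g)\in C_n$, both $g(t_n)$ and $f(t_n)\oplus a(f)$ are matrices of size $3\cdot4^n$. Hence
\begin{equation}\label{phi}
\phi_n(x)=x\oplus\Bigl[\,g(t_n)\otimes p+\bigl(f(t_n)\oplus a(f)\bigr)\otimes(1-p)\Bigr]
\end{equation}
defines a unital embedding $C_n\to C_{n+1}$, and $\phi_n(I_n)\subset I_{n+1}$. Set
$$
E=\varinjlim(C_n,\phi_n),\qquad J=\varinjlim(I_n,\phi_n).
$$
\end{example}

\begin{theorem}\label{thmA}
The algebra $E$ has real rank zero and stable rank one. It is neither K-pure nor \AHD{}. Its $\K_1$-group is $\Z$ if $R=T$, and $\Z_4$ if $R=D$.
\end{theorem}

\begin{proof}
Stable rank one was noted after Proposition \ref{LR}. The bracket in \eqref{phi} factors through a finite dimensional algebra, both as a map on $C_n$ and as a map from $I_n$ into matrices over $I$. So $\phi_n$ induces the identity on $\K_1(C)$ and on $\K_1(I)$. Therefore $\K_1(J)\to\K_1(E)$ is again \eqref{K1}, which is injective but not pure.

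\emph{Real rank zero.} The quotient $E/J$ is the limit of the algebras $D_n$ under
\begin{equation}\label{psi}
\psi_n(f)=f\oplus\bigl((f(t_n)\oplus a(f))\otimes1\bigr).
\end{equation}
By \eqref{phi}, the image of $p\in C_0$ in $C_n$ is $e_n\otimes p$, where $e_n$ is a scalar projection of rank $3^n$. It is full in $I_n$, so $p$ is full in $J$. Cutting down by these projections shows that $pJp$ is the limit of the algebras $M_{3^n}\otimes R$ under $h\mapsto h\oplus(h(t_n)\otimes1)$. By Lemma \ref{good}, $E/J$ and $pJp$ have real rank zero, and hence so does $J$. The boundary map into $\K_1(J)$ vanishes because \eqref{K1} is injective. Proposition \ref{LR} now applies.

\emph{Not \AHD{}.} Suppose that $E=\varinjlim H_n$, with each $H_n$ a finite sum of \AHD{} blocks. Then $p$ is equivalent to the image of a projection $q$ in some $H_m$. For $n\geq m$, the ideal $L_n$ of $H_n$ generated by the image of $q$ is a direct summand, and $J=\varinjlim L_n$. The generator $v$ of $\K_1(J)$ is divisible by $2$ in $\K_1(E)$. So for large $n$ it is represented by an element of $\K_1(L_n)$ which is divisible by $2$ in $\K_1(H_n)$. Projecting onto $L_n$ gives $v\in2\K_1(J)$, contrary to \eqref{K1}.
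\end{proof}

\begin{remark}
For $R=T$, the algebra $E$ also has the additional properties listed in \cite[Theorem 3.4]{AEGL}, which we shall not need.

The group $\K_*(E)$ is torsion free, and $([p],u)$ is not positive although its double is. So $\K_*(E)$ is not weakly unperforated.

By Lemma \ref{good}, $E/J$ and $pJp$ are simple AD algebras. To see that $J$ is stable, take a projection $q\in I_n$. Since $p$ is full in $I$, we have $q\precsim1_N\otimes p$ for some $N$. The image of $q$ in $I_m$ is $q\oplus(y\otimes p)$, where $y\in M_{4^m-4^n}$ is a projection of rank $O(3^m)$. For large $m$, the orthogonal projection $0\oplus((1-y)\otimes p)$ thus dominates a copy of this image. Hence $J$ is stable by \cite[Theorem 3.3]{HR}, and $J\cong pJp\otimes\mathcal K$ by \cite{Br}. So $E$ is a unital extension of simple AD algebras, and it is full because $E/J$ is simple.
\end{remark}

\section{An obstruction in the quotient}

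In this section $R=T$. Writing $c(f,g)=h(0)=h(1)$, the evaluations $g(t)$ give a homotopy of representations of $C$:
\begin{equation}\label{htpy}
a\oplus c\ \simeq\ b\oplus c.
\end{equation}
So $a$ and $b$ agree on the total K-theory of $C$. On the quotient $D$ they do not. The boundary map for $D$ is $(\alpha,\beta)\mapsto 2(\beta-\alpha)$, which vanishes mod $2$, and therefore
\begin{equation}\label{onto}
(a_*,b_*):\K_0(D;\Z_2)\to\Z_2\oplus\Z_2\quad\text{is surjective.}
\end{equation}

\begin{example}
For $S\subset\mathbb N=\{0,1,\dots\}$, put $s_n=b$ if $n\in S$, and $s_n=a$ otherwise. Let $G_S$ be the limit of the 1-NCCW complexes
$$
C_n\oplus Y_n,\qquad Y_n=\textstyle\bigoplus_{j<n}M_{4^j},
$$
under the maps $(x,y)\mapsto(\phi_n(x),\,y,\,s_n(x))$. Set
$$
E_S=G_S\otimes U,\qquad U=M_{3^\infty}.
$$
The algebra $G_S$ is an extension of $E$ by the AF algebra $\bigoplus_jM_{4^j}$, so it has real rank zero by Proposition \ref{LR}. Hence so does $E_S$. Moreover, $E_S$ is $\mathcal Z$-stable because $U$ is. It is the limit of the 1-NCCW complexes $(C_n\oplus Y_n)\otimes M_{3^n}$, and so has stable rank one.
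\end{example}

Theorem \ref{introB} follows from \ref{inv} and the next result. For a single pair, take $S=\emptyset$ and $S'=\mathbb N$.

\begin{theorem}\label{thmB}
For all $S,S'\subset\mathbb N$ we have $\operatorname{Inv}(E_S)\cong\operatorname{Inv}(E_{S'})$. If $E_S\cong E_{S'}$, then $S$ and $S'$ differ by a finite set.
\end{theorem}

\begin{proof}
Write $E_S=\varinjlim Q_n$ with $Q_n=(C_n\oplus Y_n)\otimes U$, and put $U_j=M_{4^j}\otimes U$. We suppress $\mathrm{id}_U$ from the notation for maps. Only the last coordinate $s_n:Q_n\to U_n$ of the connecting map depends on $S$.

\emph{The invariants agree.} By \eqref{htpy} and cancellation in $U_n$, the maps $a$ and $b$ agree on $V(Q_n)$. Hence $V(E_S)=\varinjlim V(Q_n)$ is independent of $S$, together with its unit. Fix an order ideal of this semigroup. Let $L_n$ be the ideal of $Q_n$ generated by the projections whose classes map into that order ideal. Then $L_n$ is independent of $S$, and the corresponding ideal of $E_S$ is $\varinjlim L_n$.

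The last summand of $L_{n+1}$ is $0$ or $U_n$. In the first case, $a$ and $b$ both vanish on $L_n$. In the second case, \eqref{htpy} restricted to $L_n$ shows that they induce the same map $\uK(L_n)\to\uK(U_n)$. Thus the inductive system $\uK(L_0)\to\uK(L_1)\to\cdots$ is independent of $S$. So are the maps into it from the semigroups $V(L_n)$, and the maps between such systems given by inclusions of ideals. Passing to the limit proves the first assertion.

\emph{A canonical quotient.} Let $\pi_j:E_S\to U_j$ be the projection onto the summand $U_j$. We claim that $\ker\pi_j$ is the only ideal with quotient isomorphic to $U_j$. A surjection onto $U_j$ sends the unit of each summand $U_i$, a central projection, to $0$ or $1$. If one of these units goes to $1$, the surjection factors through $\pi_i$; then $U_i\cong U_j$, so $i=j$. Otherwise it factors through $E\otimes U$. This is impossible, because $M_{4^{j+1}}$ embeds unitally in $E$ but not in $U_j$.

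Put $A_S=E_S/\bigcap_j\ker\pi_j$. For $\xi\in\K_0(A_S;\Z_2)$, define
$$
\operatorname{supp}\xi=\{j:(\pi_j)_*\xi\ne0\text{ in }\K_0(U_j;\Z_2)=\Z_2\}.
$$
By the claim, the collection of all supports is an isomorphism invariant of $E_S$.

Let $z=((f,g),y)\in Q_n$. For $j<n$ we have $\pi_j(z)=y_j$. For $j\ge n$, the element $\pi_j(z)=s_j\psi_{j-1}\cdots\psi_n(f)$ depends only on $f$, and contains $f(t_n),\dots,f(t_{j-1})$ as direct summands. Hence $\sup_j\|\pi_j(z)\|=\max(\|f\|,\|y\|)$, which gives
$$
A_S=\varinjlim\,(D_n\oplus Y_n)\otimes U.
$$

\emph{The parity count.} Tensoring with $U$ does not change mod $2$ K-theory, since $3$ is odd. On $D_n$, evaluation at $t_n$ is homotopic to $a\oplus a$. So \eqref{psi} gives
$$
a\circ\psi_n\simeq a^{\oplus4},\qquad b\circ\psi_n\simeq b\oplus a^{\oplus3}.
$$
Every $\xi\in\K_0(A_S;\Z_2)$ comes from some stage $n$. Let $(\alpha,\beta)\in\Z_2\oplus\Z_2$ be the image of its $D_n$-component under $(a_*,b_*)$. At every later stage this pair is $(0,\alpha+\beta)$. Hence, for $j>n$,
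$$
(\pi_j)_*\xi=\begin{cases}\alpha+\beta,&j\in S,\\0,&j\notin S.\end{cases}
$$
By \eqref{onto}, both values of $\alpha+\beta$ occur. Modulo finite sets, the supports are therefore exactly $\emptyset$ and $S$. This proves the second assertion.
\end{proof}

\section{Classification of full extensions}\label{secC}

\begin{theorem}\label{thmC}
Under the hypotheses of Theorem \ref{introC}, $E_1\cong E_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{known}(1), we may assume that $A_1=A_2=A$ and $B_1=B_2=B$, and that the two outer isomorphisms are identities. The middle one then restricts to a congruence $\gamma:\K_*(E_1)\to\K_*(E_2)$ with $\gamma[1]=[1]$. We may assume $B\neq0$, so that $E_i\subset M(B)$ by fullness. Write $\iota$ for the inclusions of $B$ and $\pi$ for the quotient maps onto $A$.

For a homomorphism $\rho:A\to M_k(M(B))$, not necessarily unital, put
$$
j_\rho(x)=x\oplus\rho(\pi(x))\quad(x\in E_i),\qquad E_i^\rho=j_\rho(E_i)+M_{k+1}(B).
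$$
The extension $E_i^\rho$ of $A$ has trivial boundary maps, so it has stable rank one. By the five lemma, $j_\rho$ is an isomorphism on K-theory. Moreover,
\begin{equation}\label{corner}
j_\rho(1)\,E_i^\rho\,j_\rho(1)\cong E_i.
\end{equation}
Indeed, this corner is the sum of $E_i$ and a unital trivial extension on the Hilbert module $\rho(1)B^k$. By Theorem \ref{known}(4), we may first add a unital trivial extension on $B$ without changing it. Since $B\oplus\rho(1)B^k\cong B$ by Kasparov's stabilization theorem, a second application of (4) gives \eqref{corner}.

By Theorem \ref{known}(2), there are $\rho_1,\rho_2:A\to M(B)$ and a unitary $w\in M_2(M(B))$ such that $\Ad w$ carries $E_1^{\rho_1}$ onto $E_2^{\rho_2}$ and induces the identity on $A$. Then
$$
\delta=(j_{\rho_2})_*^{-1}\circ(\Ad w\circ j_{\rho_1})_*
$$
is another congruence. So on $\K_0$ we have $\gamma-\delta=\iota_*\circ\eta\circ\pi_*$ for some homomorphism $\eta:\K_0(A)\to\K_0(B)$. Choose a Cuntz pair $\sigma_\pm$ inducing $\eta$. Since $\sigma_+$ and $\sigma_-$ agree modulo $B$, the unitary $w\oplus1$ conjugates $E_1^{\rho_1\oplus\sigma_+}$ onto $F=E_2^{\rho_2\oplus\sigma_-}$. Consider
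$$
\lambda_\pm=\Ad(w\oplus1)\circ j_{\rho_1\oplus\sigma_\pm}:E_1\to F,\qquad \mu=j_{\rho_2\oplus\sigma_-}:E_2\to F.
$$
The definition of $\delta$ gives $(\lambda_-)_*=\mu_*\delta$. The choice of $\sigma_\pm$ gives $(\lambda_+)_*-(\lambda_-)_*=\mu_*\iota_*\eta\pi_*$ on $\K_0$. Thus $(\lambda_+)_*=\mu_*\gamma$ on $\K_0$, and so $[\lambda_+(1)]=[\mu(1)]$. As $F$ has stable rank one, these two projections are equivalent. By \eqref{corner}, their corners are isomorphic to $E_1$ and $E_2$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGL} Q. An, S. Eilers, G. Gong and Z. Liu, \emph{Subhomogeneity in the classification of real rank zero $C^*$-algebras}, arXiv:2411.02173.

\bibitem{AL1} Q. An and Z. Liu, \emph{A total Cuntz semigroup for $C^*$-algebras of stable rank one}, J. Funct. Anal. 284 (2023).

\bibitem{AL2} Q. An and Z. Liu, \emph{Total Cuntz semigroup, extension and Elliott conjecture with real rank zero}, arXiv:2303.06835.

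\bibitem{ABP} R. Antoine, J. Bosa and F. Perera, \emph{Completions of monoids with applications to the Cuntz semigroup}, Internat. J. Math. 22 (2011); arXiv:1003.2874.

\bibitem{Bl} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. 71 (1977).

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Compressing coefficients while preserving ideals in K-theory for $C^*$-algebras}, K-Theory 14 (1998).

\bibitem{DG} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal. 7 (1997).

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{Classifying $C^*$-algebras via ordered, mod-$p$ K-theory}, Math. Ann. 305 (1996).

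\bibitem{Ei} S. Eilers, \emph{A complete invariant for AD algebras with real rank zero and bounded torsion in $\K_1$}, J. Funct. Anal. 139 (1996).

\bibitem{ET} S. Eilers and A. S. Toms, \emph{Inductive limits of K-theoretic complexes with torsion coefficients}, arXiv:math/0508578.

\bibitem{Ell} G. A. Elliott, \emph{On the classification of $C^*$-algebras of real rank zero}, J. Reine Angew. Math. 443 (1993).

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. 198 (2001).

\bibitem{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification of $C^*$-algebras}, Glasg. Math. J. 62 (2020); arXiv:1810.10947.

\bibitem{G} G. Gong, \emph{Classification of $C^*$-algebras of real rank zero and unsuspended E-equivalence types}, J. Funct. Anal. 152 (1998).

\bibitem{Go} K. R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. 36 (1992).

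\bibitem{HR} J. Hjelmborg and M. R\o rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. 155 (1998).

\bibitem{KN} D. Kucerovsky and P. W. Ng, \emph{The corona factorization property and approximate unitary equivalence}, Houston J. Math. 32 (2006).

\bibitem{LR} H. Lin and M. R\o rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. (2) 51 (1995).

\bibitem{LZ} Z. Liu and T. Zhang, \emph{Approximate subhomogeneity in extensions of $C^*$-algebras of real rank zero}, arXiv:2611.41783.

\bibitem{Ro} L. Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. 4 (2011).

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. 55 (1987).

\bibitem{W} C. Wei, \emph{On the classification of certain unital extensions of $C^*$-algebras}, Houston J. Math. 41 (2015).

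\end{thebibliography}

\end{document}
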